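# Energy thresholds for discrete breathers: proofs for general lattices and the exact two-dimensional limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flach, Kladko and MacKay argued that discrete breathers cannot have arbitrarily small energy once the lattice dimension $d$ reaches a critical value, typically two. We prove this for all nonresonant breathers in a general class of lattices, allowing several bands, acoustic phonons and cubic anharmonicity. At small amplitude $A$ the energy is at least a constant times $A^{2-d}$. Under further conditions on the lattice, the sum of the squared site amplitudes has a threshold for every motion, periodic or not. For Klein-Gordon lattices we show that the exponent is attained for $d\le3$, and we find the exact small-amplitude threshold for $d=2$. A 1:2 resonance of band edges can remove the threshold for $d=2,3$, even for a smooth potential.

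&nbsp;

Nonlinear lattices can keep energy on a few sites forever, in periodic orbits called discrete breathers (DBs) [1,2,3]. This is possible because the phonon spectrum is bounded, so that all harmonics of the breather frequency can avoid it.

Flach, Kladko and MacKay [4] asked how much energy a DB needs. If the frequency of a band edge plane wave shifts with its amplitude as $A^z$, they predicted that DBs of small amplitude have energy
$$E\sim A^{(4-zd)/2}. \tag{1}$$
This gives a threshold for $d\ge d_c=4/z$, where typically $z=2$. Their argument was heuristic and was supported by numerics. So was Kastner's extension to nonsmooth potentials, for which $d_c$ can be 4 [5].

The rigorous results known to us concern special models. Weinstein [6] proved the threshold for ground states of the discrete nonlinear Schrödinger (DNLS) equation, whose small solitons were constructed for $d\le3$ in [7]. Frequency-dependent lower bounds are given in [8]. For Klein-Gordon lattices with force $|u|^{\mu-1}u$, dispersive estimates [9,10,11] show that all solutions of small energy disperse if $\mu\ge11/3$ for $d=2$, or $\mu\ge19/7$ for $d=3$. Lower powers are reached there only for data that are small in a stronger norm. This leaves out the critical case $d=2$, $\mu=3$. In both dimensions it also leaves out the quadratic force of a generic potential. Small Klein-Gordon breathers were constructed for $d\le2$ and subcritical powers in [12], and two-dimensional thresholds were estimated by formal asymptotics in [13].

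The main result of this paper is that (1) holds as a lower bound for all nonresonant DBs of general lattices, whether or not they lie on a family that bifurcates from a plane wave. We then remove the nonresonance condition, determine the sharp constant for the two-dimensional Klein-Gordon lattice, and show that a restriction on three-phonon resonances is needed.

Let $u_l\in\mathbb R^f$ be the displacement in cell $l\in\mathbb Z^d$, with the masses scaled to one, and let
$$H=\sum_l\Big(\tfrac12|\dot u_l|^2+W(w_l)\Big),\qquad w_l=(Du)_l=\sum_m D_mu_{l+m}.$$
The $D_m$ are finitely many real matrices, not all zero, so $w_l$ lists the displacements or bond extensions near $l$. The potential $W$ is smooth, with $W(0)=0$ and $\nabla W(0)=0$. The equation of motion is
$$\ddot u+Lu=-D^*N,\qquad L=D^*W''(0)D,\qquad N=\nabla W(w)-W''(0)w. \tag{2}$$
We assume phonon stability, $L\ge cD^*D$ with $c>0$. Acoustic branches are allowed. We write $\|\cdot\|_p$ for the $\ell^p$ norm, $\lesssim$ for an inequality up to a constant factor, and $\asymp$ for a two-sided one.

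Solutions are defined for all real $t$, with $\dot u\in C^1(\mathbb R;\ell^2)$ and with $w(t)$ in the $\ell^2$ closure of $D\ell^2$. Thus $u$ may contain a slowly decaying static part. A solution is nontrivial if $w\not\equiv0$. Its amplitudes are
$$A_l=\sup_t\big(|w_l(t)|+|\dot u_l(t)|\big),\qquad A=\sup_lA_l .$$
For small $A$, stability shows that the conserved energy satisfies
$$E\asymp\|\dot u(t)\|_2^2+\|w(t)\|_2^2. \tag{3}$$

The phonon spectrum $\Sigma=\{\omega\ge0:\omega^2\in\operatorname{spec}L\}$ is a finite union of disjoint closed intervals. Their positive left and right endpoints are the lower and upper *edges*. A DB is a nontrivial solution of period $2\pi/\Omega$. It is *nonresonant* if $n\Omega\notin\Sigma$ for all $n\ge1$, as required in [4]. Let $L(q)$ be the dynamical matrix at wave vector $q$. We use two hypotheses.

**(H1)** For every edge $\Omega_E$ and all $s>0$, the set of $q$ at which $L(q)$ has an eigenvalue within $s$ of $\Omega_E^2$ has measure $\lesssim s^{\nu/2}$.

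**(H2)** No lower edge is the sum of two lower edges, equal or not, and likewise for upper edges.

Quadratic band edges, which are assumed in [4], give (H1) with $\nu=d$. Hypothesis (H2) is automatic if $\Sigma$ is connected. In particular, both hold for the scalar nearest-neighbour Klein-Gordon and Fermi-Pasta-Ulam lattices, whatever the anharmonicity.

**Theorem 1.** *Assume (H1). There are $c,A_*>0$ such that every nonresonant DB with $A\le A_*$ satisfies*
$$E\ge cA^{2-\nu}\quad\text{if }\nu\ge2\text{ and (H2) holds},\qquad\quad E\ge cA^{2-\nu/2}\quad\text{if }\nu\ge4 .$$

For $\nu=d$ these bounds are (1) with $z=2$ and $z=1$. If $\inf_{|x|\ge a}W(x)>0$ for every $a>0$, then small energy forces small amplitude. In that case the energies of *all* nonresonant DBs have a common positive lower bound.

As in [6], we use an interpolation inequality. Its proof follows Rumin [14].

**Lemma 1.** *Assume (H1), and put $p=2+4/\nu$ and $B=|L-\Omega_E^2|$. Then $\|\phi\|_p^p\lesssim\|\phi\|_2^{4/\nu}\langle\phi,B\phi\rangle$.*

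*Proof.* Let $\phi^s$ be the spectral projection of $\phi$ onto $B\le s$. By (H1) and Cauchy-Schwarz in $q$, $\|\phi^s\|_\infty\le Ks^{\nu/4}\|\phi\|_2$ for some constant $K$. Hence
$$\langle\phi,B\phi\rangle=\int_0^\infty\|\phi-\phi^s\|_2^2\,ds\ge\sum_l\int_0^\infty\big(|\phi_l|-Ks^{\nu/4}\|\phi\|_2\big)_+^2ds=c\,\|\phi\|_2^{-4/\nu}\|\phi\|_p^p .\qquad\square$$

*Proof of Theorem 1.* If the claim fails, there is a sequence of nonresonant DBs along which both $A$ and the ratio of $E$ to the stated power of $A$ tend to zero. Constants below are uniform along the tail of this sequence.

By (H1), $\Sigma$ has no isolated positive point, so it contains an interval of positive length. Nonresonance forces $\Omega$ to exceed that length. Passing to a subsequence, we may assume that $\Omega$ tends monotonically to some $\Omega_*\in(0,\infty]$. The set
$$S=\{n\in\mathbb Z\setminus\{0\}:\ |n|\Omega_*\in\Sigma\}$$
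is finite, and possibly empty. For $n\in S$ the points $|n|\Omega_*$ are approached from outside $\Sigma$, all from the same side. They are therefore all lower edges or all upper edges. For $n\in S$, let $P_n$ project onto the connected component of $\operatorname{spec}L$ that contains $n^2\Omega_*^2$. Put $P_n=0$ otherwise.

In this proof a subscript $n$ denotes the coefficient of $e^{in\Omega t}$ and a bar denotes the time average. Put
$$v=\sum_{n\in S}DP_nu_ne^{in\Omega t},\qquad r=w-v,\qquad \rho=\sup_t\|r(t)\|_2,\qquad I_k=\overline{\|w\|_k^k}.$$

We first bound $r$. For $n\ne0$ we have $u_n\in\ell^2$ and $(L-n^2\Omega^2)u_n=-D^*N_n$. The operator $(L-n^2\Omega^2)^{-1}(1-P_n)$ has norm $\lesssim n^{-2}$, so $\|r_n\|_2\lesssim n^{-2}\|N_n\|_2$. The static part $r_0=w_0$ satisfies $D^*(W''(0)w_0+N_0)=0$ and lies in the closure of $D\ell^2$. Stability then gives
$$c\|w_0\|_2^2\le\langle w_0,W''(0)w_0\rangle=-\langle w_0,N_0\rangle .$$
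Summing over $n$ and using $|N_l|\lesssim|w_l|^2$, we obtain
$$\rho^2\lesssim\overline{\|N\|_2^2}\lesssim I_4. \tag{4}$$

Next we bound $v$. On the range of $P_n$ we have $|L-n^2\Omega_*^2|\le\pm(L-n^2\Omega^2)$, with the same sign for all $n\in S$. Therefore
$$J:=\sum_{n\in S}\big\langle P_nu_n,|L-n^2\Omega_*^2|P_nu_n\big\rangle\le\big|\overline{\langle v,N\rangle}\big|\lesssim\big|\overline{\langle w,N\rangle}\big|+I_4 .$$
This always gives $J\lesssim I_3$.

Under (H2) we gain one power. We have $\overline{\langle w,N\rangle}=T(w)+O(I_4)$, where $T(w)=\frac12\overline{\sum_lW'''(0)(w_l,w_l,w_l)}$. Let $y=\sum_{n\in S}w_ne^{in\Omega t}$. By (H2) no three elements of $S$ sum to zero, so $T(y)=0$. Also $\overline{\|y\|_4^4}\lesssim I_4$ because $S$ is finite, and $\overline{\|w-y\|_2^2}\le\rho^2$ by Parseval's identity. Hence
$$|T(w)|=|T(w)-T(y)|\lesssim\overline{\sum_l|w_l-y_l|\big(|w_l|^2+|y_l|^2\big)}\lesssim\rho I_4^{1/2}\lesssim I_4 .$$

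Thus $J+\rho^2\lesssim I_b$, with $b=4$ in the first case of the theorem and $b=3$ in the second. In both cases $p=2+4/\nu\le b$. By (3), $\|u_n\|_2^2\lesssim E$ for $n\in S$, and so $\rho^2\lesssim E$. Lemma 1 now gives
$$I_p\lesssim\sum_{n\in S}\|P_nu_n\|_p^p+\rho^p\lesssim E^{2/\nu}(J+\rho^2)\lesssim E^{2/\nu}A^{b-p}I_p .$$
Since $0<I_p<\infty$, we get $E\gtrsim A^{2+\nu-b\nu/2}$, a contradiction. $\square$

Nonresonance is the generic situation, but it is natural to ask whether an exceptional DB with a harmonic inside the band, or a quasiperiodic motion, could lie below the threshold. In [4] the energy is estimated by
$$M=\sum_lA_l^2 .$$
We now show that this quantity has a threshold whatever the time dependence. We replace (H1) and (H2) by the following hypotheses.

**(H3)** $L(q)=\sum_kh_k(q)\Pi_k(q)$, where the $\Pi_k$ are smooth orthogonal projections summing to the identity, and the $h_k$ are smooth with only nondegenerate critical points. If $d=2$, these points lie in $2\pi\mathbb Q^2$.

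**(H4)** Either $W'''(0)=0$, or $(\Sigma+\Sigma)\cap\Sigma=\emptyset$.

The scalar nearest-neighbour lattices satisfy (H3), with critical points $\{0,\pi\}^d$. The second alternative in (H4) holds for an optical band narrower than an octave.

**Theorem 2.** *Let $d\ge2$ and assume (H3) and (H4). There is $M_*>0$ such that every nontrivial solution has $M\ge M_*$. Moreover, every DB of sufficiently small amplitude, resonant or not, has $E\gtrsim\min(1,\Omega)$.*

We pair a smoothing estimate with a norm of maximal type, in the spirit of [15]. For $d=2$ the lattice Green function diverges logarithmically at the critical frequencies. We avoid this divergence by estimating differences of translates.

For a bounded field $g_l(t)$ define the seminorms
$$[g_l]=\limsup_{\tau\to\infty}\Big(\frac1{2\tau}\int_{-\tau}^\tau|g_l|^2dt\Big)^{1/2},$$
and let $[g]_p$ be the $\ell^p$ norm of the sequence $[g_l]$. By the inequalities of Minkowski and Fatou, convolution in $l$, in $t$ or in both with an integrable kernel is bounded for every $[\,\cdot\,]_p$.

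Let $\Gamma\subset\mathbb R^d$ be the periodic set of all critical points of the $h_k$. If $d=2$, enlarge it to $\Gamma=(2\pi/K)\mathbb Z^2$ with $K$ an integer, and put
$$(\delta_mg)_l=g_{l+m}-g_l,\qquad X_p(g)=\sup_{0\ne m\in K\mathbb Z^2}|m|^{-1/2}[\delta_mg]_p .$$
Finally let $\tilde L=DD^*W''(0)$. Then $\tilde LD=DL$, and (2) gives $\ddot w+\tilde Lw=-DD^*N$.

**Lemma 2.** *Assume (H3). Let $\ddot v+\tilde Lv=-DD^*F$, where $v$ and $\dot v$ are bounded functions of time with values in the closure of $D\ell^2$, and $\sum_l\sup_t|F_l|<\infty$. Then $[v]_\infty\lesssim[F]_1$ if $d\ge3$, and $X_\infty(v)\lesssim X_1(F)$ if $d=2$.*

*Proof.* We start from an elementary bound. Let $g$ be smooth with compact support, and let $h$ be smooth and real with $|\nabla h|\ge c$ on that support. Then
$$\Big|\int\frac{e^{ix\cdot\xi}g(\xi)}{h(\xi)-\lambda-i\epsilon}\,d\xi\Big|\lesssim1\qquad(x\in\mathbb R^d,\ \lambda\in\mathbb R,\ \epsilon>0). \tag{5}$$
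The constant depends only on $c$, the support, and finitely many derivatives of $g$ and $\nabla h$.

To see this, use a partition of unity to reduce to one variable, with $|h'|\gtrsim1$ on an interval slightly larger than the support. If $h\ne\lambda$ on that interval, the integrand is bounded. If $h(\xi_0)=\lambda$, then $(h-\lambda-i\epsilon)^{-1}$ differs by a uniformly bounded function from $(h'(\xi_0)(\xi-\xi_0)-i\epsilon)^{-1}$. The Fourier transform of the latter is a one-sided exponential of modulus at most $2\pi/|h'(\xi_0)|$. Convolving it with $\hat g\in L^1$ proves (5).

Now let $\varphi$ be a smooth even cutoff, equal to 1 for $|\xi|\le s_0$ and to 0 for $|\xi|\ge2s_0$, with $s_0$ small. Put $\varphi_j(q)=\sum_{q_0\in\Gamma}\varphi(2^j(q-q_0))$ for $j\ge0$, and $\varphi_j=1$ for $j<0$. We use the Fourier multipliers
$$\chi_j=\varphi_{j-1}-\varphi_j,\qquad\tilde\chi_j=\varphi_{j-2}-\varphi_{j+1}\qquad(j\ge0),$$
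which satisfy $\tilde\chi_j\chi_j=\chi_j$.

The convolution kernel of $\chi_jD(L-\lambda-i\epsilon)^{-1}D^*$ is $O(2^{-j(d-2)})$, uniformly in $l,\lambda,\epsilon$. For $j=0$ this is (5), applied to each band. For $j\ge1$, substitute $q=q_0+2^{-j}\xi$, so that $\xi$ ranges over a fixed annulus. Then apply (5) to $h=4^j(h_k(q)-h_k(q_0))$ if $q_0$ is critical for $h_k$, and to $h=2^j(h_k(q)-h_k(q_0))$ otherwise.

Let $\zeta(t)$ equal 1 for $|t|\le\tau$ and 0 for $|t|\ge\tau+1$, with derivatives bounded independently of $\tau$. With $\epsilon=\tau^{-1/2}$,
$$(\partial_t^2+\tilde L-i\epsilon)(\zeta v)=-DD^*\zeta F+e,\qquad e=2\dot\zeta\dot v+\ddot\zeta v-i\epsilon\zeta v .$$
The error $e$ stays bounded in $L^2(\mathbb R;\ell^2)$ as $\tau\to\infty$. We solve for $\zeta v$ by Fourier transformation in $t$.

We have $\tilde LD=DL$ and $|D(q)x|\asymp|L(q)^{1/2}x|$. So on the range of $D(q)$, the inverse of $\tilde L(q)-\lambda-i\epsilon$ has norm $\lesssim\max_k|h_k(q)-\lambda-i\epsilon|^{-1}$. The contribution of $e$ at any one site therefore has $L^2(dt)$ norm at most a constant times
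$$\sup_\lambda\Big(\sum_k\int\frac{dq}{(h_k-\lambda)^2+\epsilon^2}\Big)^{1/2}=o(1/\epsilon)=o(\sqrt\tau).$$
Here we used that the measure of $\{|h_k-\lambda|<s\}$ tends to zero with $s$, uniformly in $\lambda$. For the contribution of $F$ we use the kernel bound, Minkowski's inequality and Plancherel's theorem. Dividing by $\sqrt{2\tau}$ and letting $\tau\to\infty$ gives
$$[\chi_jv]_\infty\lesssim2^{-j(d-2)}[F]_1. \tag{6}$$
Since $\|\varphi_jv(t)\|_\infty\lesssim2^{-jd/2}\|v(t)\|_2$, the series $\sum_j\chi_jv$ converges uniformly to $v$. This settles $d\ge3$.

For $d=2$, the kernel of $\varphi_j$, $j\ge0$, equals $K^24^{-j}\check\varphi(2^{-j}m)$ for $m\in K\mathbb Z^2$ and vanishes elsewhere. Here $\check\varphi$ is a Schwartz function. So the kernel $\kappa_j$ of $\tilde\chi_j$ is supported on $K\mathbb Z^2$, has sum $\tilde\chi_j(0)=0$, and satisfies
$$\sum_m|m|^{1/2}|\kappa_j(m)|\lesssim2^{j/2},\qquad\|\delta_m\kappa_j\|_1\lesssim\min(1,2^{-j}|m|)\quad(m\in K\mathbb Z^2).$$
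It follows that $\tilde\chi_jF=\sum_m\kappa_j(m)\delta_{-m}F$, and hence $[\tilde\chi_jF]_1\lesssim2^{j/2}X_1(F)$. Applying (6) to the pair $\tilde\chi_jv,\tilde\chi_jF$ gives $[\chi_jv]_\infty\lesssim2^{j/2}X_1(F)$. Since $\delta_m\chi_jv=(\delta_m\kappa_j)*\chi_jv$, we conclude that
$$[\delta_mv]_\infty\lesssim\sum_{j\ge0}\min(1,2^{-j}|m|)\,2^{j/2}X_1(F)\lesssim|m|^{1/2}X_1(F).\qquad\square$$

*Proof of Theorem 2.* Let $M$ be small. Write $N=B(w,w)+N^{(3)}(w)$, where $B$ is symmetric and bilinear and $N^{(3)}$ vanishes to third order. If $W'''(0)=0$, put $\theta=1$.

Otherwise (H4) lets us choose a smooth even function $\theta(\omega)$, equal to 1 near $\Sigma\cup-\Sigma$, whose compact support $\Theta$ satisfies $(\Theta+\Theta)\cap\Theta=\emptyset$. We let $\theta$ act as a Fourier multiplier in time. In both cases put
$$v=\theta w,\qquad r=w-v,\qquad F=\theta N .$$
Lemma 2 applies to $v$ and $F$. Also $\theta B(v,v)=0$, because either $B=0$ or the frequencies of $B(v,v)$ lie in $\Theta+\Theta$. Hence
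$$F=\theta\big(N^{(3)}(w)+B(r,w+v)\big). \tag{7}$$

In the first case $r=0$. In the second case $0\notin\Sigma$, so we may take $u$ bounded in $\ell^2$. Then $r$ is obtained from $N$ by the multiplier $-(1-\theta(\omega))D(q)(L(q)-\omega^2)^{-1}D(q)^*$. This symbol is smooth and all its derivatives are integrable, so its kernel is integrable in $(t,l)$.

Let $\delta$ be the identity or any $\delta_m$. In both cases we have $\sup_t|v_l|\lesssim A_l$ and
$$\sum_l\sup_t|r_l|\lesssim M,\qquad[\delta v]_\infty\lesssim[\delta w]_\infty,\qquad[\delta r]_2\lesssim[\delta N]_2\lesssim M^{1/2}[\delta w]_\infty ,$$
uniformly in $m$. The mean value theorem also gives $[\delta N^{(3)}]_1\lesssim M[\delta w]_\infty$. Applying $\delta$ to (7), with the product rule for differences and Cauchy-Schwarz in $l$, we find
$$[\delta F]_1\lesssim M[\delta w]_\infty .$$
The bound on $\delta r$ also gives $[\delta w]_\infty\le2[\delta v]_\infty$ for small $M$.

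Lemma 2 now yields $[w]_\infty\lesssim M[w]_\infty$ for $d\ge3$, and $X_\infty(w)\lesssim MX_\infty(w)$ for $d=2$. These quantities are finite, so they vanish when $M$ is small. For $d=2$ this means that $[w_l]=[w_{l+m}]\le A_{l+m}$ for all $m\in K\mathbb Z^2$, and the right side tends to zero as $|m|\to\infty$. Thus $[w_l]=0$ for all $l$, in every dimension $d\ge2$.

Integration by parts gives $[\dot w_l]^2\le[w_l][\ddot w_l]=0$. By dominated convergence, $\|w\|_2^2+\|D\dot u\|_2^2$ has time average zero, so it tends to zero along a sequence of times. Since $|\dot u_l|\le A_l$, the velocities converge in $\ell^2$ along a subsequence. Their limit lies in $\ker D\subset\ker L$, which is trivial by (H3). So $E=0$, and $w\equiv0$ by (3).

For a DB, apply the one-dimensional Sobolev inequality over one period to $w_l$ and $\dot u_l$, and sum over $l$. Since $\|\dot w\|_2\lesssim\|\dot u\|_2$ and $\|\ddot u\|_2\lesssim\|w\|_2$, this gives $M\lesssim(1+\Omega^{-1})E$. $\square$

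To see how sharp these bounds are, we turn to the Klein-Gordon lattice
$$\ddot u_l=-u_l-G(u_l)+C(\Delta u)_l,\qquad G(u)=\alpha u^2+\beta u^3+O(u^4), \tag{8}$$
where $G$ is smooth, $C>0$, and $\Delta$ is the nearest-neighbour Laplacian. The edges are $\Omega_-=1$ and $\Omega_+=\sqrt{1+4dC}$. Define
$$\gamma_\pm=\pm\Big(3\beta-4\alpha^2+\frac{2\alpha^2}{4\Omega_\pm^2-1}\Big).$$
We call the upper edge *active* if $\gamma_+>0$. We call the lower edge active if $\gamma_->0$ and $\Omega_+<2$.

For $d\le3$, let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$ in $\mathbb R^d$. It is a Schwartz function, and the kernel of $1-\Delta-3Q^2$ is spanned by the derivatives $\partial_iQ$ [16]. For $d=2$ it gives the sharp inequality [17]
$$\|\Phi\|_4^4\le2\|Q\|_2^{-2}\,\|\Phi\|_2^2\,\|\nabla\Phi\|_2^2. \tag{9}$$
With the convention $\inf\emptyset=\infty$, put
$$e_\pm=\frac{2\Omega_\pm^2C^{d/2}\|Q\|_2^2}{\gamma_\pm},\qquad E_0=\lim_{a\to0}\ \inf\{E:\text{ nonresonant DBs with }A\le a\}.$$

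**Theorem 3.** *For the lattice (8) the following hold.*

*(a) If $d\le3$, then for each active edge and each small $\epsilon>0$ there is a nonresonant DB with $\Omega^2=\Omega_\pm^2\pm\epsilon^2$, $A\asymp\epsilon$ and $E=(e_\pm+O(\epsilon))\,\epsilon^{2-d}$.*

*(b) If $d=2$, then $E_0$ is the least $e_\pm$ over the active edges, and $E_0=\infty$ if no edge is active.*

*(c) If $d=1$, then $E_0=0$ if and only if some edge is active.*

We use a Lyapunov-Schmidt reduction as in [12], but with estimates that require only the amplitude to be small. Part (a) is the analogue for (8) of the DNLS result [7]. A related analysis of arbitrary sequences of small breathers, for a one-dimensional continuum equation, is made in [18].

*Proof.* Take a sequence of nonresonant DBs with $A\to0$, and define $S$ as in the proof of Theorem 1. If $S$ were empty, (4) would give $\rho^2\lesssim A^2\rho^2$ and hence $w=0$. So $S=\{\pm n\}$ for a single $n\ge1$.

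The difference $\tilde u(t)=u(t+2\pi/(n\Omega))-u(t)$ has no harmonics in $S$. Inverting the linear part on the other harmonics gives $\overline{\|\tilde u\|_2^2}\lesssim A^2\,\overline{\|\tilde u\|_2^2}$, so $\tilde u=0$. We may therefore replace $\Omega$ by $n\Omega$ and assume that $\Omega^2=\Omega_\pm^2\pm\epsilon^2$ with $\epsilon\to0$. At the lower edge, nonresonance of $2\Omega$ requires $\Omega_+<2$.

Fix such an edge and write $\gamma=\gamma_\pm$. Let $\sigma_l=1$ at the lower edge and $\sigma_l=(-1)^{l_1+\dots+l_d}$ at the upper one. Write
$$u=v(\psi)+r,\qquad v(\psi)=\sigma\big(\psi e^{i\Omega t}+\psi^*e^{-i\Omega t}\big),$$
where $r$ has no harmonics $\pm1$, and put $a=\|\psi\|_\infty$. Let $\mathcal K$ act as $(L-n^2\Omega^2)^{-1}$ on the harmonics $n\ne\pm1$ and as zero on $n=\pm1$. By the Neumann series these inverses have norm $\lesssim(1+n^2)^{-1}$ on every $\ell^p$. So $\mathcal K$ is bounded on continuous periodic functions with values in $\ell^p$, uniformly for small $\epsilon$.

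For small $a$, the equation $r=-\mathcal KG(v+r)$ has a unique small bounded solution, which depends smoothly on $\psi\in\ell^\infty$. If $\psi\in\ell^2$, then $\sup_t\|r\|_2^2$ and $\overline{\|\dot r\|_2^2}$ are $\lesssim a^2\|\psi\|_2^2$. The equation for the first harmonic is
$$(-C\Delta+\epsilon^2)\psi=\mathcal F(\psi):=\pm\sigma\,G(v+r)_1. \tag{10}$$
For its solutions, the virial identity $\overline{\|\dot u\|_2^2}=\overline{\langle u,Lu+G(u)\rangle}$ gives
$$E=\big(2\Omega^2+O(a)\big)\|\psi\|_2^2. \tag{11}$$

A shift by half a period shows that $\mathcal F$ is odd. Its linear part vanishes, and its cubic part is
$$\mathcal F_3=\pm\Big(3\beta|\psi|^2\psi-4\alpha^2\psi L^{-1}|\psi|^2-2\alpha^2\psi^*(L-4\Omega^2)^{-1}\psi^2\Big).$$
Its derivative is $\mathcal F'(\psi)\phi=\pm\sigma\big(G'(u)(1+\mathcal KG'(u))^{-1}v(\phi)\big)_1$. This formula shows that $\mathcal F'$ is a smooth even map from a ball in $\ell^\infty$ to the bounded real-linear operators on $\ell^2$. By Taylor's theorem, $\mathcal F'-\mathcal F_3'$ has operator norm $\lesssim a^4$.

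In $\mathcal F_3$ we insert the identity $(L-\lambda)^{-1}=(1-\lambda)^{-1}\big(1+C(L-\lambda)^{-1}\Delta\big)$. With $\nabla$ the lattice gradient, we obtain $\mathcal F=\gamma|\psi|^2\psi+R(\psi)$, where
$$\begin{aligned}\|R(\psi)\|_2&\lesssim a^2\|\nabla\psi\|_2+a^2(a^2+\epsilon^2)\|\psi\|_2,\\ \|R'(\psi)\phi\|_2&\lesssim a\|\nabla\psi\|_2\|\phi\|_\infty+a^2\|\nabla\phi\|_2+a^2(a^2+\epsilon^2)\|\phi\|_2 .\end{aligned} \tag{12}$$

On a fine lattice $\eta\mathbb Z^d$ we use the Laplacian $\Delta_\eta=\eta^{-2}\Delta$ and the norms $\|\Phi\|_{L^2_\eta}^2=\eta^d\sum|\Phi|^2$ and $\|\Phi\|_{H^2_\eta}=\|(1-\Delta_\eta)\Phi\|_{L^2_\eta}$. Band-limited interpolation preserves the first norm and makes the second uniformly equivalent to the norm of $H^2(\mathbb R^d)$. For $d\le3$ the $H^2_\eta$ norm therefore controls the maximum. As $\eta\to0$, bounded sequences have subsequences that converge weakly in $H^2$ and locally uniformly. We pass to the limit in lattice equations by testing against smooth functions of compact support.

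(a) By time reversal and reflection, $\mathcal F$ preserves real sequences that are even in $l$, and we work in that class. Put $\eta=\epsilon/\sqrt C$ and $\psi_l=\epsilon\gamma^{-1/2}\Phi(\eta l)$. Then (10) becomes
$$(1-\Delta_\eta)\Phi-\Phi^3=\tilde R(\Phi).$$
By (12), the map $\tilde R:H^2_\eta\to L^2_\eta$ and its derivative are $O(\epsilon)$ on bounded sets. For $\Phi=Q$ the left side is $O(\epsilon^2)$ in $L^2_\eta$.

The self-adjoint operator $\mathcal L_\eta=1-\Delta_\eta-3Q^2$ has a uniformly bounded inverse $L^2_\eta\to H^2_\eta$ on even functions for small $\eta$. Otherwise there would be even $\phi_\eta$ with $\|\phi_\eta\|_{H^2_\eta}=1$ and $\mathcal L_\eta\phi_\eta\to0$ along a sequence $\eta\to0$. Any limit of these is an even element of the kernel of $1-\Delta-3Q^2$, hence zero. Then $Q^2\phi_\eta\to0$ in $L^2_\eta$, so $(1-\Delta_\eta)\phi_\eta\to0$, a contradiction.

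The contraction principle now gives a solution with $\|\Phi-Q\|_{H^2_\eta}\lesssim\epsilon$. Its energy follows from (11).

(b) Part (a) gives the upper bound for $E_0$. For the lower bound, take a sequence as above with $E$ bounded, so that $\|\psi\|_2$ is bounded. Since $\|\mathcal F\|_2\lesssim a^2\|\psi\|_2$, equation (10) gives
$$\epsilon\lesssim a,\qquad\|\Delta\psi\|_2\lesssim a^2,\qquad\|\nabla\psi\|_2\lesssim a .$$
Translate so that $|\psi_0|=a$, and define $\Phi(al)=\psi_l/a$ on $a\mathbb Z^2$. These functions are bounded in $H^2_a$ and have $\|\Phi\|_{L^2_a}=\|\psi\|_2$. By (12), the rescaled remainder $a^{-3}R$ is $O(a)$ in $L^2_a$.

Along a subsequence, $\epsilon^2/a^2\to\lambda$ and $\Phi\to\Phi_\infty\in H^2(\mathbb R^2)$, where
$$-C\Delta\Phi_\infty+\lambda\Phi_\infty=\gamma|\Phi_\infty|^2\Phi_\infty,\qquad|\Phi_\infty(0)|=1 .$$
Pohozaev's identity reads $\lambda\|\Phi_\infty\|_2^2=\frac\gamma2\|\Phi_\infty\|_4^4$. Pairing the equation with $\Phi_\infty$ then gives $C\|\nabla\Phi_\infty\|_2^2=\frac\gamma2\|\Phi_\infty\|_4^4$. So $\gamma>0$ and the edge is active. By (9), $\|\Phi_\infty\|_2^2\ge C\|Q\|_2^2/\gamma$. Weak lower semicontinuity and (11) give $\liminf E\ge e_\pm$.

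(c) If an edge is active, (a) gives $E_0=0$. Otherwise $\gamma\le0$ along any sequence as above. We pair (10) with $\psi$, and use (12) and the one-dimensional inequality $a^2\le2\|\psi\|_2\|\nabla\psi\|_2$. This gives
$$C\|\nabla\psi\|_2^2+\epsilon^2\|\psi\|_2^2\lesssim\big(\|\psi\|_2^2+\|\psi\|_2^4\big)\|\nabla\psi\|_2^2+a^2\epsilon^2\|\psi\|_2^2 .$$
The last term is absorbed for small $a$. Hence $\|\psi\|_2\gtrsim1$, and $E\gtrsim1$ by (11). $\square$

So the exponent $2-d$ in Theorem 1 is optimal for $d=2,3$. The logarithmic corrections that [4] allowed for in the critical dimension are absent at leading order. For example, for $d=2$, $G=u^3$ and $C=0.1$, the known value $\|Q\|_2^2\approx11.70$ gives $E_0=0.12\|Q\|_2^2\approx1.40$. This is the limit at small amplitude, and DBs of finite amplitude may have lower energy. Part (c) includes the case $\gamma_\pm=0$, that is $z\ge4$, for which [4] predicts a threshold in one dimension.

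Finally we show that (H2) and (H4) cannot be dropped. The example is a lattice version of the quadratic solitons of optics [19]. Let $d\le3$, let $L_0=1-C\Delta$ with $\Omega_+<3/2$, and consider two complex fields with
$$\ddot x+L_0x=2x^*y,\qquad\ddot y+4L_0y=x^2 .$$
This is a system (2) with $f=4$ and anharmonic potential $-\operatorname{Re}(x_l^2y_l^*)$, which may be cut off smoothly away from the origin. Its spectrum is $[1,\Omega_+]\cup[2,2\Omega_+]$. It satisfies (H3), and (H1) with $\nu=d$. The fields
$$x=\sqrt2\,\phi\, e^{i\Omega t},\qquad y=\tfrac12\phi\, e^{2i\Omega t},\qquad\Omega^2=1-\lambda,$$
solve it exactly whenever $\phi$ is real and $-C\Delta\phi+\lambda\phi=\phi^2$.

Weinstein [6] proved that for $0<s<2/d$ the functional $C\|\nabla\phi\|_2^2-(s+1)^{-1}\|\phi\|_{2s+2}^{2s+2}$ attains a negative minimum on every sphere in $\ell^2$. Take $s=1/2$ and replace a minimizer by its modulus. It solves the equation for $\phi$, with $\lambda\|\phi\|_2^2=\|\phi\|_3^3-C\|\nabla\phi\|_2^2$. Hence $0<\lambda\le\|\phi\|_\infty\le\|\phi\|_2$. On small spheres we then have
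$$\Omega<1,\qquad\Omega_+<2\Omega<2,\qquad3\Omega>2\Omega_+ .$$
These DBs are nonresonant, and $E$ and $M$ tend to zero with $\|\phi\|_2$. For $d\ge4$ the second bound of Theorem 1 applies. The critical dimension of this model is therefore exactly 4, although its potential is smooth and its band edges are quadratic.

To summarize, nonresonant DBs have an energy threshold for $d\ge2$ whenever the band edges are quadratic and satisfy (H2), even with acoustic phonons and cubic anharmonicity. For $d\ge3$ their energy must diverge as their amplitude tends to zero. For the two-dimensional Klein-Gordon lattice the limiting threshold is given by Theorem 3(b). Under (H3) and (H4), $\sum_lA_l^2$ has a threshold for all motions. For resonant DBs this bounds the energy only by a constant times $\min(1,\Omega)$, and we have not decided whether a bound independent of the period holds for them.

&nbsp;

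[1] A. J. Sievers and S. Takeno, Phys. Rev. Lett. **61**, 970 (1988).

[2] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[3] S. Flach and A. V. Gorbach, Phys. Rep. **467**, 1 (2008).

[4] S. Flach, K. Kladko and R. S. MacKay, Phys. Rev. Lett. **78**, 1207 (1997).

[5] M. Kastner, Phys. Rev. Lett. **92**, 104301 (2004); Nonlinearity **17**, 1923 (2004).

[6] M. I. Weinstein, Nonlinearity **12**, 673 (1999).

[7] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016).

[8] J. Cuevas, N. I. Karachalios and F. Palmero, Appl. Anal. **89**, 1351 (2010).

[9] A. Stefanov and P. G. Kevrekidis, Nonlinearity **18**, 1841 (2005).

[10] V. Borovyk and M. Goldberg, arXiv:1304.6353.

[11] J.-C. Cuenin and I. A. Ikromov, arXiv:2011.12076.

[12] D. Bambusi, S. Paleari and T. Penati, arXiv:0909.3467.

[13] I. A. Butt and J. A. D. Wattis, J. Phys. A **39**, 4955 (2006); arXiv:nlin/0612017.

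[14] M. Rumin, Geom. Funct. Anal. **20**, 817 (2010).

[15] C. E. Kenig, G. Ponce and L. Vega, Comm. Pure Appl. Math. **46**, 527 (1993).

[16] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989).

[17] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[18] M. Kowalczyk and Y. Martel, arXiv:2511.20553.

[19] Yu. N. Karamzin and A. P. Sukhorukov, JETP Lett. **20**, 339 (1974).
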